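\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KE}{\omega_{\rm KE}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler-Einstein metrics and exceptional minimal sets]{K\"ahler-Einstein metrics and exceptional minimal sets of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

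\begin{abstract}
We study the minimal set problem for holomorphic foliations of arbitrary codimension on Fano manifolds of Picard number one. If a leaf stays away from the singular set, we show that its closure carries a leafwise K\"ahler-Einstein metric with negative Ricci curvature. On projective space, and on every rational homogeneous space of Picard number one, this forces the tangent sheaf of the foliation to be stable. In particular, if a foliation of rank at least two on $\mathbb{P}^n$ has split tangent sheaf, then all of its leaves accumulate on the singular set.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$, and let $\F$ be a holomorphic foliation on $X$ of rank $0<p<n$, that is, a saturated subsheaf $T_\F\subset TX$ of rank $p$ which is closed under the Lie bracket. Its singular set $Z$ is the locus where $TX/T_\F$ is not locally free, and has codimension at least two. An {\em exceptional minimal set} is a nonempty compact subset of $X\backslash Z$ which is a union of leaves, and is minimal with these properties. Such a set exists if and only if the closure of some leaf is disjoint from $Z$.

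The minimal set problem, raised by Camacho-Lins Neto-Sad \cite{CLS} for foliations by curves, asks whether this can happen on projective space. We are interested in the version with higher-dimensional leaves (cf. \cite{Bri}):

\begin{question}\label{qu}
Let $\F$ be a holomorphic foliation of rank $2\leq p<n$ on $\mathbb{P}^n$. Does every leaf of $\F$ accumulate on the singular set?
\end{question}

In codimension one the answer was found by Lins Neto:

\begin{theorem}[Lins Neto \cite{LN}]\label{ln}
Question \ref{qu} has a positive answer when $p=n-1$.
\end{theorem}

Brunella \cite{Bru} conjectured that Theorem \ref{ln} extends to codimension one foliations with ample normal bundle on any compact complex manifold of dimension at least three, and this was proved by Adachi-Brinkschulte \cite{AB}, see also \cite{ABB}. These arguments use the pseudoconvexity of the complement of the minimal set, which is lost in higher codimension. There, Brinkschulte \cite{Bri} showed that if $p\geq 2$ and the normal bundle is Griffiths positive, then a compact invariant set cannot be a complete intersection of $n-p$ smooth real hypersurfaces. We refer to \cite{FSW} for examples of minimal laminations in projective manifolds, and to \cite{CR} for recent work on foliations of $\mathbb{P}^2$.

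Our results assume nothing about the codimension of the foliation or the regularity of the minimal set. The main one is the following, where stability means slope stability.

\begin{theorem}\label{main}
Let $X$ be a rational homogeneous space of Picard number one, for example $\mathbb{P}^n$, and let $\F$ be a holomorphic foliation on $X$ with an exceptional minimal set. Then the canonical bundle of $\F$ is ample and the sheaf $T_\F$ is stable.
\end{theorem}

Homogeneity is only used to handle subsheaves which degenerate along the minimal set. Direct summands never do, so we also obtain:

\begin{theorem}\label{split}
Let $X$ be a Fano manifold of Picard number one, and let $\F$ be a holomorphic foliation on $X$ such that $T_\F$ is the direct sum of two nonzero subsheaves. Then every leaf of $\F$ accumulates on the singular set.
\end{theorem}

This answers Question \ref{qu}, in every codimension, for the foliations whose tangent sheaf is a direct sum of line bundles, a class studied by Cukierman-Pereira \cite{CP}. It can be restated in terms of polynomial vector fields. We write $E$ for the Euler vector field on $\mathbb{C}^{n+1}$.

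\begin{corollary}\label{fields}
Let $v_1,\dots,v_p$, with $2\leq p<n$, be homogeneous polynomial vector fields on $\mathbb{C}^{n+1}$ such that $W=E\wedge v_1\wedge\cdots\wedge v_p$ is not identically zero and $[v_i,v_j]\wedge W=0$ for all $i,j$. Let $\Sigma\subset\mathbb{P}^n$ be the zero locus of $W$. Then every leaf of the induced foliation on $\mathbb{P}^n\backslash\Sigma$ accumulates on $\Sigma$.
\end{corollary}

These results fall short of a full answer to Question \ref{qu}: we are not able to rule out exceptional minimal sets when $T_\F$ is stable and the canonical bundle of $\F$ is ample.

The model for the proof is a classical argument on a compact manifold with ample canonical bundle. Such a manifold has a K\"ahler-Einstein metric, and by Kobayashi \cite{Kob} and L\"ubke \cite{Lub} a destabilizing subsheaf of its tangent bundle gives a parallel subbundle; Beauville \cite{Be} used this to study split tangent bundles. The determinant of a proper parallel subbundle is negatively curved in some directions and flat in the others, which is impossible if the Picard number is one. In our situation the leaves are not compact, and the usual integration argument is not available. We replace it with the maximum principle on the minimal set, which requires the leafwise K\"ahler-Einstein metric to be continuous in the transverse direction. For laminations by Riemann surfaces this continuity is a theorem of Candel \cite{Ca}.

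In Section \ref{se2} we use Bott's connection to show that the ambient K\"ahler form has a bounded primitive along the leaves. In Section \ref{se3} we solve a family of Monge-Amp\`ere equations on the minimal set, deduce that the canonical bundle of $\F$ is ample, and obtain the K\"ahler-Einstein metric. Section \ref{se4} contains the rigidity theorem, from which the results above are deduced in Section \ref{se5}. Section \ref{se6} explains why the method stops at the stable case.

\section{Compact invariant sets}\label{se2}

\subsection{Notation}
Until the end of Section \ref{se4}, $X$ is a Fano manifold of Picard number one and $\F$ is a foliation of rank $0<p<n$. We put $X^\circ=X\backslash Z$, and we fix a nonempty compact set $\M\subset X^\circ$ which is a union of leaves. Minimality will not be needed.

The curvature of a Hermitian line bundle is $-\ddbar\log|e|^2$, where $e$ is a local holomorphic frame. Fix a K\"ahler form $\omega$ which is the curvature of a metric on the ample generator $H$ of $\mathrm{Pic}(X)\cong\mathbb{Z}$. A line bundle $L\cong H^{\otimes d}$ has degree $\deg L=d$, and a metric $h_L$ with curvature $d\cdot\omega$. The slope of a torsion-free sheaf $\mathcal{S}$ of rank $r>0$ is $\deg(\det\mathcal{S})/r$, where $\det\mathcal{S}=(\Lambda^r\mathcal{S})^{**}$.

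We write $K_\F=(\det T_\F)^*$ and $N_\F=TX/T_\F$, and we let
$$k=\deg K_\F.$$
Thus $T_\F$ is stable if all of its coherent subsheaves of rank $0<r<p$ have slope strictly less than $-k/p$.

Differential forms on $\M$, and the operators $d$ and $\ddbar$, are always taken along the leaves. If $\sigma$ is a local holomorphic frame of $K_\F$ over $X^\circ$, viewed as a $p$-form on the leaves, then
$$\Omega=\frac{i^{p^2}\sigma\wedge\ov{\sigma}}{|\sigma|^2_{h_{K_\F}}}$$
does not depend on $\sigma$. It is a smooth leafwise volume form on $X^\circ$, and on every leaf
\begin{equation}\label{vol}
\ddbar\log\Omega=k\omega.
\end{equation}

\subsection{Bounded geometry}\label{bg}
Cover $\M$ by finitely many foliation charts, each relatively compact in a larger one. Their plaques give, around each point of each leaf in $\M$, a holomorphic coordinate ball of a fixed radius. In these coordinates $\omega$ is uniformly equivalent to the Euclidean metric, and the coefficients of $\omega$ and the function $\log(\Omega/\omega^p)$ are bounded in $C^\ell$ for every $\ell$. None of these bounds depends on the point or on the leaf. In particular, $\omega$ is complete on every leaf in $\M$.

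\subsection{A bounded primitive}
The next lemma is a standard consequence of the partial connection of Bott \cite{Bo}. It says that the leaves in $\M$ satisfy Gromov's condition of K\"ahler hyperbolicity \cite{Gr}.

\begin{lemma}\label{bott}
There are a smooth real leafwise $1$-form $\gamma$ on $X^\circ$ and a constant $A>0$ such that on $\M$ we have
$$d\gamma=\omega,\qquad |\gamma|_\omega\leq A.$$
\end{lemma}
\begin{proof}
Since $X$ is Fano and $Z$ has codimension at least two, there is a morphism $f:\mathbb{P}^1\to X^\circ$ with $f^*TX$ ample, see \cite[II.3, IV.3 and V.2]{Kol}. The quotient $f^*N_\F$ is then ample and nonzero, so $m=\deg(\det N_\F)$ is positive.

Take a foliation chart with coordinates $(z,w)\in\mathbb{C}^p\times\mathbb{C}^{n-p}$, whose plaques are the level sets of $w$. The vector fields $\de/\de w_j$ determine a holomorphic frame $\nu$ of $\det N_\F$, and
$$\psi=-\frac{1}{m}\log|\nu|^2_{h_{\det N_\F}}$$
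satisfies $\ddbar\psi=\omega$. A change of foliation chart multiplies $\nu$ by the Jacobian of the transverse coordinate change, which is locally constant on the leaves. Hence the restrictions of $\frac{i}{2}(\ov{\de}\psi-\de\psi)$ to the leaves patch together to a form $\gamma$ with $d\gamma=\omega$. Its norm is continuous on $X^\circ$, hence bounded on $\M$.
\end{proof}

\section{K\"ahler-Einstein metrics on the leaves}\label{se3}

\subsection{A family of Monge-Amp\`ere equations}
We will use the following theorem of Cheng-Yau \cite[\S 4]{CY}; see also \cite{WY2}.

\begin{theorem}[Cheng-Yau]\label{cy}
Let $(Y^p,\eta)$ be a complete K\"ahler manifold and $F$ a smooth real function on $Y$. Suppose that every point is the center of a holomorphic coordinate ball of a fixed radius, in which $\eta$ is uniformly equivalent to the Euclidean metric, and in which $F$ and the coefficients of $\eta$ are uniformly bounded in $C^\ell$ for every $\ell$. Then there is a smooth function $\vp$, uniformly bounded in $C^\ell$ in these coordinates for every $\ell$, such that
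$$(\eta+\ddbar\vp)^p=e^{\vp+F}\eta^p,\qquad C^{-1}\eta\leq\eta+\ddbar\vp\leq C\eta.$$
The constant $C$ and the bounds for $\vp$ depend only on $p$ and on the constants in the hypotheses.
\end{theorem}

The equations below form the continuity path used by Wu-Yau \cite{WY}, now considered along the leaves.

\begin{proposition}\label{ma}
For every $s>0$ there is a continuous function $\vp_s$ on $\M$, smooth along the leaves and with all leafwise derivatives continuous on $\M$, such that $\omega_s=s\omega+\ddbar\vp_s$ is a complete K\"ahler metric on every leaf and
\begin{equation}\label{eq}
\omega_s^p=e^{\vp_s}\Omega.
\end{equation}
Furthermore, there is $C_0>0$ independent of $s$ such that
\begin{equation}\label{ric}
\Ric(\omega_s)=-\omega_s+(s-k)\omega,
\end{equation}
\begin{equation}\label{upper}
\omega_s^p\leq C_0s^p\omega^p.
\end{equation}
\end{proposition}
\begin{proof}
Fix $s$, and apply Theorem \ref{cy} to each leaf, with $\eta=s\omega$ and $e^F=\Omega/(s\omega)^p$. We obtain a function $\vp=\vp_s$ on $\M$ which solves \eqref{eq}. By Section \ref{bg}, $\vp$ and each of its leafwise derivatives are bounded on $\M$, and $\omega_s$ is uniformly equivalent to $\omega$.

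To see that $\vp$ is continuous, let $\vp^*$ and $\vp_*$ be its upper and lower semicontinuous envelopes on $\M$. The difference $\vp^*-\vp_*\geq 0$ is upper semicontinuous, so it attains its maximum at some $x\in\M$. Write $x=(z_0,w_0)$ in a foliation chart, and choose points $(z_j,w_j)\in\M$ converging to $x$ with $\vp(z_j,w_j)\to\vp^*(x)$. After passing to a subsequence, the functions $\vp(\cdot,w_j)$ converge locally smoothly to a function $u$ on the plaque through $x$. It satisfies
$$s\omega+\ddbar u>0,\qquad (s\omega+\ddbar u)^p=e^u\Omega,$$
and $u\leq\vp^*$ on this plaque, with equality at $x$. In the same way we find a second solution $u'$ on the plaque with $u'\geq\vp_*$ and equality at $x$. Then $u-u'$ has a maximum at $x$, and at this point
$$0<s\omega+\ddbar u\leq s\omega+\ddbar u'.$$
Taking top powers gives $u(x)\leq u'(x)$. Therefore $\vp^*=\vp_*$ everywhere, and $\vp$ is continuous. Its leafwise derivatives are then continuous as well, by the uniform $C^\ell$ bounds and Ascoli-Arzel\`a.

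Applying $-\ddbar\log$ to \eqref{eq} and using \eqref{vol} gives \eqref{ric}. Lastly, at a maximum point of $\vp$ on $\M$ we have $\omega_s\leq s\omega$, so that $e^\vp\leq s^p\max_\M(\omega^p/\Omega)$ everywhere. This proves \eqref{upper} with $C_0=\max_\M(\omega^p/\Omega)\cdot\max_\M(\Omega/\omega^p)$.
\end{proof}

\subsection{Positivity of the canonical bundle}
Compact K\"ahler hyperbolic manifolds have ample canonical bundle \cite{Gr,ChY}. The analog of this in our setting is:

\begin{proposition}\label{ample}
We have $k>0$.
\end{proposition}
\begin{proof}
Suppose that $k\leq 0$, and fix a leaf $Y\subset\M$. In this proof $C$ denotes positive constants which do not depend on $s$. Consider the bottom of the spectrum
$$\lambda(s)=\inf_{0\neq u\in C^\infty_c(Y)}\frac{\int_Y|du|^2_{\omega_s}\omega_s^p}{\int_Yu^2\omega_s^p}.$$
By \eqref{ric} we have $\Ric(\omega_s)\geq-\omega_s$ for all $s>0$. Cheng's comparison theorem \cite{Ch} bounds the bottom of the spectrum of a complete Riemannian manifold from above in terms of its dimension and a lower bound for its Ricci curvature. Hence
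\begin{equation}\label{cheng}
\lambda(s)\leq C.
\end{equation}

Now let $\tau=\tr_{\omega_s}\omega$. Since $\omega\leq\tau\omega_s$, the form in Lemma \ref{bott} satisfies $|\gamma|^2_{\omega_s}\leq A^2\tau$. For $u\in C^\infty_c(Y)$, Stokes' theorem gives
\[\begin{split}
\int_Yu^2\tau\,\omega_s^p&=p\int_Yu^2\,d\gamma\wedge\omega_s^{p-1}
=-2p\int_Yu\,du\wedge\gamma\wedge\omega_s^{p-1}\\
&\leq C\int_Y|u|\,\tau^{\frac12}\,|du|_{\omega_s}\,\omega_s^p,
\end{split}\]
and so, by Cauchy-Schwarz,
$$\int_Yu^2\tau\,\omega_s^p\leq C\int_Y|du|^2_{\omega_s}\omega_s^p.$$
On the other hand, \eqref{upper} and the arithmetic-geometric mean inequality show that
$$\tau\geq p\left(\frac{\omega^p}{\omega_s^p}\right)^{\frac1p}\geq\frac{p}{C_0^{1/p}s}.$$
It follows that $\lambda(s)\geq (Cs)^{-1}$, which contradicts \eqref{cheng} for small $s$.
\end{proof}

\subsection{The K\"ahler-Einstein metric}\label{metrics}
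We may now take $s=k$ in Proposition \ref{ma}. The leafwise metric $\KE=k\omega+\ddbar\vp_k$ satisfies
\begin{equation}\label{ke}
\Ric(\KE)=-\KE.
\end{equation}
From now on, $T_\F|_\M$ is equipped with this metric. If $L$ is a line bundle on $X$ of degree $d$, we equip $L|_\M$ with the metric $h_Le^{-d\vp_k/k}$, whose curvature along the leaves is
\begin{equation}\label{line}
R_L=\frac{d}{k}\,\KE.
\end{equation}
All of these metrics are continuous on $\M$ and smooth along the leaves.

\section{The rigidity theorem}\label{se4}

An element of $\Lambda^rT_\F\otimes L^*$ will be called decomposable if it has the form $e_1\wedge\cdots\wedge e_r\otimes\ell$. We include zero, so that the decomposable elements form a closed cone in each fiber.

\begin{theorem}\label{rigid}
Let $0<r<p$, and let $L$ be a line bundle on $X$ of degree $d\geq-rk/p$. Let $u$ be a continuous section of $\Lambda^rT_\F\otimes L^*$ over $\M$ which is holomorphic along the leaves and decomposable at every point. Then $u\equiv 0$.
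\end{theorem}
\begin{proof}
Equip $\mathcal{V}=\Lambda^rT_\F\otimes L^*$ with the metric induced by those in Section \ref{metrics}. Let $\nabla$ be its Chern connection along the leaves, and $R_{\mathcal{V}}$ its curvature. By \eqref{ke} and \eqref{line},
$$\tr_{\KE}R_{\mathcal{V}}=-c\,\mathrm{Id},\qquad c=r+\frac{pd}{k}\geq 0.$$
With $\Delta=\tr_{\KE}\ddbar$, the Bochner formula on each leaf reads
\begin{equation}\label{bochner}
\Delta|u|^2=|\nabla u|^2+c|u|^2.
\end{equation}

Suppose that $u\not\equiv 0$. The continuous function $|u|^2$ attains a positive maximum at some point of $\M$. Let $Y$ be the leaf through this point. By \eqref{bochner} the function $|u|^2$ is subharmonic on $Y$, so it is a positive constant there by the strong maximum principle. Going back to \eqref{bochner}, we find that $\nabla u=0$ on $Y$ and that $c=0$. In particular, by Proposition \ref{ample},
\begin{equation}\label{neg}
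d=-\frac{rk}{p}<0.
\end{equation}

Being decomposable and nowhere zero on $Y$, the section $u$ defines a rank $r$ subbundle
$$S=\{e\in TY\ |\ e\wedge u=0\}\subset TY.$$
Since $u$ is parallel, both $S$ and its orthogonal complement $S^\perp$ are preserved by the Levi-Civita connection of $\KE$, and hence by its curvature $R$. At a point of $Y$ choose a unitary basis $e_1,\dots,e_r$ of $S$ and a unit vector $v\in S^\perp$, which is possible because $r<p$. The symmetries of a K\"ahler curvature tensor give
\begin{equation}\label{mixed}
R_{v\ov{v}e_j\ov{e_j}}=R_{e_j\ov{v}v\ov{e_j}}=\langle R(e_j,\ov{v})v,e_j\rangle=0,
\end{equation}
because $R(e_j,\ov{v})v$ lies in $S^\perp$. On the other hand, $\nabla u=0$ implies $R_{\mathcal{V}}u=0$. Using \eqref{line} and \eqref{mixed} we get
$$0=\frac{\langle R_{\mathcal{V}}(v,\ov{v})u,u\rangle}{|u|^2}=\sum_{j=1}^rR_{v\ov{v}e_j\ov{e_j}}-\frac{d}{k}=-\frac{d}{k},$$
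which contradicts \eqref{neg}.
\end{proof}

\section{Obtaining stability and the main theorems}\label{se5}

A coherent subsheaf $\mathcal{S}\subset T_\F$ of rank $r>0$ gives a holomorphic section
\begin{equation}\label{section}
u_{\mathcal{S}}\in H^0(X^\circ,\Lambda^rT_\F\otimes(\det\mathcal{S})^*),
\end{equation}
which is not identically zero. It is decomposable on the dense open set where $\mathcal{S}$ is a subbundle, and therefore on all of $X^\circ$.

\subsection{Direct summands}
\begin{proof}[Proof of Theorem \ref{split}]
Suppose that the closure $\M$ of some leaf is disjoint from $Z$. Then $\M$ is a compact union of leaves. Write $T_\F=\mathcal{S}\oplus\mathcal{S}'$ with both summands nonzero. They are torsion-free, so both have positive rank, and one of them, say $\mathcal{S}$, has slope at least $-k/p$. Over $X^\circ$ it is a direct summand of a vector bundle, hence a subbundle, and so $u_{\mathcal{S}}$ has no zeros. Its restriction to $\M$ contradicts Theorem \ref{rigid}.
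\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
Suppose that the closure $\M$ of a leaf is disjoint from $\Sigma$. If $\Sigma$ contains a hypersurface, then $\M$ lies in its complement, which is affine and so carries a smooth strictly plurisubharmonic function. This function attains its maximum over $\M$ at some point, and restricting it to the plaque through this point gives a contradiction.

Thus $\Sigma$ has codimension at least two. If $v_j$ has degree $d_j$, we have an injection
$$\bigoplus_{j=1}^p\mathcal{O}(1-d_j)\to T\mathbb{P}^n,$$
whose image agrees with its saturation $T_\F$ away from $\Sigma$. Both sheaves are reflexive, so they are equal. Moreover $Z\subset\Sigma$, and $\M$ is a union of leaves of $\F$, since its intersection with each of them is open and closed. This contradicts Theorem \ref{split}.
\end{proof}

\subsection{Arbitrary subsheaves}
The set $\M$ need not be Zariski dense, so for a general subsheaf the section \eqref{section} could vanish identically on $\M$. On a homogeneous manifold we can differentiate it until it does not.

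\begin{lemma}\label{jet}
Suppose that $TX$ is globally generated. Let $u\not\equiv 0$ be a holomorphic section of $\Lambda^rT_\F\otimes L^*$ over $X^\circ$ which is decomposable at every point. Then the same bundle has a continuous section $u'\not\equiv 0$ over $\M$ which is holomorphic along the leaves and decomposable at every point.
\end{lemma}
\begin{proof}
Since $X^\circ$ is connected, $u$ vanishes to finite order at every point. Let $m\geq 0$ be the smallest of these orders among the points of $\M$, attained at $x_0$. For every $x\in\M$ all derivatives of $u$ of order less than $m$ vanish at $x$. The term of degree $m$ in its Taylor expansion is therefore a well-defined homogeneous polynomial map
$$P_x:T_xX\to(\Lambda^rT_\F\otimes L^*)_x,$$
and $P_{x_0}\neq 0$. Choose a holomorphic vector field $\xi$ on $X$ with $P_{x_0}(\xi(x_0))\neq 0$, and define
$$u'(x)=P_x(\xi(x)),\qquad x\in\M.$$
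Choose local holomorphic frames of $T_\F$ and $L$, so that $u$ becomes a map with values in $\Lambda^r\mathbb{C}^p$. If $\Phi_t$ is the flow of $\xi$, then for $x\in\M$ we have
$$u'(x)=\frac{1}{m!}(\xi^mu)(x)=\lim_{t\to 0}t^{-m}u(\Phi_t(x)).$$
The first expression shows that $u'$ is locally the restriction to $\M$ of a holomorphic section. The second shows that $u'(x)$ is a limit of decomposable elements, so it is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A rational homogeneous space is Fano and has globally generated tangent bundle. Let $\M$ be an exceptional minimal set. Proposition \ref{ample} shows that $K_\F$ is ample. If $T_\F$ is not stable, it has a subsheaf $\mathcal{S}$ of rank $0<r<p$ with $\deg(\det\mathcal{S})\geq-rk/p$. Applying Lemma \ref{jet} to $u_{\mathcal{S}}$ we obtain a section over $\M$ which contradicts Theorem \ref{rigid}.
\end{proof}

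\begin{rmk}
On $\mathbb{P}^n$, the degree of a distribution $\mathcal{G}$ of rank $r$ is $r-\deg(\det T_{\mathcal{G}})$. Theorem \ref{main} thus answers Question \ref{qu} whenever $\F$ contains a distribution $\mathcal{G}$ of rank $0<r<p$, integrable or not, with
$$\frac{\deg\mathcal{G}}{r}\leq\frac{\deg\F}{p}.$$
For example, it is enough that $\F$ contain a foliation by curves of degree at most $(\deg\F)/p$.
\end{rmk}

\section{Comments about the stable case}\label{se6}

What remains of Question \ref{qu} is the case when $T_\F$ is stable and $K_\F$ is ample. The intrinsic properties of the leaves which we have established cannot exclude it on their own, as the following standard example shows.

Let $\mathbb{B}\subset\mathbb{P}^p$ be the unit ball and $\Gamma\subset PU(p,1)$ a torsion-free cocompact lattice. The flat projective bundle $(\mathbb{B}\times\mathbb{P}^p)/\Gamma$ has a horizontal foliation of rank $p$, with compact invariant set $(\mathbb{B}\times\de\mathbb{B})/\Gamma$. On $\mathbb{B}\times\{\zeta\}$, with $\zeta\in\de\mathbb{B}$, the function
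$$\psi_\zeta(z)=(p+1)\log\frac{|1-\langle z,\zeta\rangle|^2}{1-|z|^2}$$
is a potential for the K\"ahler-Einstein metric, and $\Gamma$ permutes these functions up to additive constants. Hence the leafwise K\"ahler-Einstein form has a bounded primitive, as in Lemma \ref{bott}, and the leaves are locally irreducible. The ambient manifold here is neither Fano nor of Picard number one. A proof in the stable case would therefore have to use more of the geometry of $\mathbb{P}^n$ transverse to the leaves, for instance the positivity of $N_\F$ itself, whereas we have only used that of its determinant.

\end{document}
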